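\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\title{The lifetime of a classical effective field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the effective field theory (EFT) for the Goldstone boson of a complex scalar field on a torus, when the radial mode has a large mass $M$. Reall and Warnick justified this EFT on fixed time intervals and, under an unproved boundedness hypothesis, on intervals of length $M^\lambda$ with $\lambda<4/3$. We remove the hypothesis and find the optimal timescale. If the heavy field initially obeys the EFT expansion to order $l\geq0$, then the solution stays within $O(M^{-l-1})$ of an all-orders EFT solution, at the level of derivatives, for times of order $\min(M^2,M^l\log M)$. This holds in every dimension, with no smallness assumption on the light field. For each $l$ we show that the estimate fails on all longer timescales. The logarithmic limit comes from resonant decay of the heavy field into Goldstone waves, which also destroys boundedness.
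\end{abstract}

\maketitle

\section{Introduction}

We begin with an informal account of the problem and of our conclusions. Precise statements are collected in \S\ref{sec:overview}.

When one field in a theory has a very large mass $M$, the other fields should be governed by an effective field theory (EFT), whose equations are formal series in $M^{-1}$. For how long does a classical solution of the underlying ``UV'' theory follow a solution of the EFT? The question matters because EFT corrections are small, and often become visible only after they have accumulated over a long time.

We answer it for a standard example \cite{BW,AL}: a complex scalar field with a spontaneously broken $U(1)$ symmetry. The modulus of the field is heavy and its phase is massless. The first EFT correction has size $M^{-2}$, so it needs a time of order $M^2$ to change the solution appreciably.

Reall and Warnick \cite{RW} put the classical EFT for this model on a rigorous footing. They showed that it follows from bounds on the fields which are uniform in $M$, and they proved these bounds on a fixed time interval for suitably prepared data. For times $M^\lambda$ with $\lambda<4/3$ they proved an error estimate on the assumption that the bounds persist. They stated without proof an extension to $\lambda<2$, under the same assumption. The time $M^2$ was out of reach even conditionally.

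Our first goal is to solve the EFT itself up to times of order $M^2$. We construct solutions to all orders and show that they are unique to the appropriate accuracy.

Our second and main goal is to compare these with UV solutions, making assumptions only on the initial data. Suppose that the heavy field starts within $O(M^{-l-1})$ of the value assigned to it by the EFT. We prove that the uniform bounds persist, and that the accuracy of the EFT does not deteriorate, for a time of order
\[
\min\left(M^2,\;M^l\log M\right).
\]
In particular the time $M^2$ is reached as soon as $l\geq2$. The result includes the case $l=0$, in which the heavy field carries a finite amount of energy.

Our last goal is to show that both entries in this minimum are necessary. An oscillating heavy field amplifies Goldstone waves of frequency $M/2$. Beyond the time $M^l\log M$, a wave which starts smaller than every power of $M^{-1}$ can acquire a fixed fraction of the energy of the oscillation. The boundedness assumption of \cite{RW} is then false. Beyond the time $M^2$ the error grows for a different reason: the heavy field leaves a small imprint on the light field, and this changes the speed of the Goldstone waves.

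\section{Overview of results}\label{sec:overview}

\subsection{Notation}

Fix $n\geq1$ and $L>0$. Let $\T^n=\R^n/(L\Z)^n$ and $\cM_T=[0,T]\times\T^n$, where $T$ may depend on $M$. The metric is flat with signature $(-,+,\ldots,+)$ and $t=x^0$. We write $\p$ for the spacetime gradient and $\nabla$ for the spatial gradient, so that $\Box=-\p_t^2+\Delta$ and $\p f\cdot\p g=-f_tg_t+\nabla f\cdot\nabla g$. All functions are smooth in the coordinates and may depend on $M$. All estimates refer to $M\to\infty$, and $\alpha\lesssim\beta$ means $\alpha=O(\beta)$.

Let $\alpha=\alpha(M)\geq0$. As in \cite{RW}, $f=O_\infty(\alpha)$ means that $f$ and each of its \emph{spatial} derivatives is $O(\alpha)$, uniformly on $\cM_T$ (or on $\T^n$, for initial data). We write $f\in S(\alpha)$ if the same is true for all \emph{spacetime} derivatives. We call $f$ \emph{negligible}, and write $f\equiv0$, if $f\in S(M^{-N})$ for every $N$.

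We often use asymptotic summation. If $f_k\in S(\alpha M^{-k})$ and $k(M)\to\infty$ slowly enough, then $f=\sum_{k\leq k(M)}f_k$ satisfies $f-\sum_{k<N}f_k\in S(\alpha M^{-N})$ for every $N$.

\subsection{The theory}

The UV equation is
\begin{equation}\label{phi}
-\Box\phi+\frac{M^2}{2}\phi\left(|\phi|^2-1\right)=0 .
\end{equation}
With $\phi=e^{\rho+i\theta}$ and $\Phi=(\rho,\theta)$ it becomes $E(\Phi)=0$, where $E=(E_1,E_2)$ and
\begin{equation}\label{UV}
E_1=\Box\rho+\p\rho\cdot\p\rho-\p\theta\cdot\p\theta-\frac{M^2}{2}\left(e^{2\rho}-1\right),\qquad E_2=\Box\theta+2\,\p\rho\cdot\p\theta .
\end{equation}
The initial values of $\rho,\p_t\rho,\theta,\p_t\theta$ are denoted by $\rho_0,\rho_1,\theta_0,\theta_1$. We always assume $\theta_0,\theta_1=O_\infty(1)$.

The equation $E_1=0$ has a unique formal solution $\rho\sim\sum_{k\geq1}M^{-2k}\cF_{2k}[\theta]$. Each $\cF_{2k}$ is a polynomial, without constant term, in derivatives of $\theta$. The first two are $\cF_2=-\p\theta\cdot\p\theta$ and $\cF_4=\Box\cF_2-\cF_2^2$. Inserting the series in $E_2=0$ gives the EFT equation. Its first truncation is the quasilinear wave equation
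\begin{equation}\label{QL}
Q[\theta]:=\Box\theta-\frac{4}{M^2}\,\p^\mu\theta\,\p^\nu\theta\,\p_\mu\p_\nu\theta=0 .
\end{equation}

\subsection{EFT solutions on long timescales}

\begin{Definition}
A function $\theta$ on $\cM_T$ is an \emph{EFT solution of order $m$} if $\p\theta\in S(1)$ and
\[
\Box\theta+2\sum_{2k\leq m}M^{-2k}\,\p\cF_{2k}[\theta]\cdot\p\theta\in S(M^{-m-1}).
\]
It is a \emph{full} EFT solution if this holds for every $m$. A time $T$ is \emph{admissible} for $(\theta_0,\theta_1)$ if $1\leq T\lesssim M^2$ and there is an EFT solution of order $3$ on $\cM_T$ with these data.
\end{Definition}

This is the notion of solution in \cite[Definition 2]{RW}, except that we do not ask $\theta$ itself to be bounded. Only its derivatives enter the equations, and its mean typically grows linearly in time.

\begin{Theorem}\label{thm:EFT}
\leavevmode
\begin{enumerate}
\item There is $c>0$ such that \eqref{QL} has a solution on $\cM_{cM^2}$ with data $(\theta_0,\theta_1)$ and with $\p\theta\in S(1)$. Hence every $T$ with $1\leq T\leq cM^2$ is admissible. The constant $c$ depends only on $n$, $L$ and a bound for $(\nabla\theta_0,\theta_1)$ in $H^{\lfloor n/2\rfloor+2}$.
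\item If $T$ is admissible, there is a pair $\Phi_*=(\rho_*,\theta_*)$ on $\cM_T$ with $E(\Phi_*)\equiv0$, such that $\theta_*$ is a full EFT solution with data $(\theta_0,\theta_1)$ and
\begin{equation}\label{rhostar}
\rho_*-\sum_{k=1}^N M^{-2k}\cF_{2k}[\theta_*]\in S(M^{-2N-2})\qquad\text{for all }N\geq0.
\end{equation}
\item For such $T$, every EFT solution $\tilde\theta$ of order $m$ with the same data satisfies $\p(\tilde\theta-\theta_*)\in S(TM^{-m-1})$.
\end{enumerate}
\end{Theorem}

The factor $T$ in (3) cannot be removed, as is shown by $\tilde\theta=t^2M^{-m-1}$ for $m\geq1$.

\subsection{Approximation of UV solutions}

Take the formal series for $\rho$ and $\p_t\rho$, eliminate second and higher time derivatives of $\theta$ using the EFT equation, and set $t=0$. This gives series whose coefficients $P_{2k}$, $\tilde P_{2k}$ are polynomials in $\theta_1$ and the spatial derivatives of $\theta_0,\theta_1$. For example $P_2=\theta_1^2-|\nabla\theta_0|^2$.

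\begin{Definition}
Let $l\geq0$ be real. The data are \emph{prepared to order $l$} if
\[
\rho_0=\sum_{0<2k<l+1}\frac{P_{2k}}{M^{2k}}+O_\infty(M^{-l-1}),\qquad
\rho_1=\sum_{0<2k<l}\frac{\tilde P_{2k}}{M^{2k}}+O_\infty(M^{-l}).
\]
\end{Definition}

For integer $l$ this is the condition of \cite[Lemma 8]{RW}. For $l=0$ it says only that $M\rho_0,\rho_1=O_\infty(1)$. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let the data be prepared to order $l\geq0$, and let $T$ be admissible with $T\lesssim M^l\log M$. For example, one may take $T=\min(cM^2,KM^l\log M)$ with any fixed $K>0$. Then for large $M$ the solution of $E(\Phi)=0$ exists and is smooth on $\cM_T$, and for every $j\geq0$
\begin{equation}\label{mainest}
\p_t^j(\rho-\rho_*),\quad \p_t^j\,\p(\theta-\theta_*)\;=\;O_\infty(M^{j-l-1}).
\end{equation}
Consequently every EFT solution $\tilde\theta$ of order $m$ with data $(\theta_0,\theta_1)$ satisfies
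\begin{equation}\label{mainest2}
\p(\theta-\tilde\theta)=O_\infty\!\left(\frac{1}{M^{l+1}}+\frac{T}{M^{m+1}}\right).
\end{equation}
\end{Theorem}

Let us compare this with \cite{RW}, taking $l$ to be an integer. By \eqref{mainest},
\[
\p_t^k\theta\ \ (1\leq k\leq l+2),\qquad M\p_t^j\rho\ \ (0\leq j\leq l),\qquad \p_t^{l+1}\rho
\]
are all $O_\infty(1)$. These are the bounds which are proved in \cite{RW} for fixed $T$ and assumed there for growing $T$. Integrating \eqref{mainest2} in time with $m=l$ gives $\theta-\tilde\theta=O_\infty(T^2/M^{l+1})$. The conditional result \cite[Lemma 5]{RW} gives $T^3/M^4$ for $l=3$, and the extension claimed there has error $T^{\lfloor l/2\rfloor+2}/M^{l+1}$. For $l\geq2$ we therefore obtain a stronger estimate, with no assumption on the solution, on a range which includes $T=cM^2$. At that time the solution of the single equation \eqref{QL} still gives $\p\theta$ with error $O(M^{-2})$.

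The proof also describes the fast oscillations. To any given order in $M^{-1}$, and with any given number of derivatives, $\Phi-\Phi_*$ equals a finite sum $\sum_je^{ijMt}w_j$ with slowly varying coefficients. For $l=0$ this is a pointwise, all-orders counterpart of the second order averaged expansion in \cite[Theorem 9]{RW}.

K\'ad\'ar \cite{Kadar} has proved global existence and scattering for large $M$ in a different model on $\R^{3+1}$, whose light field is massive. That argument rests on dispersive decay, which is not available on a torus. Several ways of solving the present EFT are compared numerically in \cite{FKY}.

Our methods have well-known antecedents. Sums of the form above are the modulated Fourier expansions of \cite{HL}, applied to the Klein--Gordon equation in \cite{FS}. The use of very accurate approximate solutions to reach logarithmically long times comes from geometric optics \cite{LR}. We correct the energy in the spirit of normal forms \cite{Shatah,HITW}. What makes the time $M^2$ accessible here is that two terms which appear to cause growth at the rate $M^{-1}$ can be removed (Lemmas \ref{lem:schr} and \ref{lem:energy}).

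\subsection{Breakdown of the approximation}

\begin{Theorem}\label{thm:res}
Let $l\geq0$ and suppose $T/(M^l\log M)\to\infty$. Along the sequence $M\in(4\pi/L)\mathbb N$ there are data prepared to order $l$, with $\theta_0$ and $\theta_1$ negligible, and times $t_M\leq T$, such that the solution exists on $[0,t_M]$ and
\[
\|\p_1^{p+1}\theta(t_M)\|_{L^2(\T^n)}\geq c_pM^{p-l}\qquad\text{for all }p\geq0,
\]
with $c_p>0$ independent of $M$.
\end{Theorem}

Taking $p>l$ shows that $\p\theta$ is not $O_\infty(1)$. For $l=0$ and $l=1$ the boundedness assumption of \cite{RW} can thus fail on every timescale $M^\lambda$ with $\lambda>l$. The free wave with the data of Theorem \ref{thm:res} is a full EFT solution with negligible gradient. So for $l=0$ the EFT makes an error of order one in the energy of the light field.

The mechanism is parametric resonance, familiar from the theory of reheating \cite{KLS}. The production of Goldstone modes by the radial mode is discussed in the physics literature, for example in \cite{BPS,FG}. Resonant instabilities of oscillatory solutions on logarithmic timescales are studied for general hyperbolic systems in \cite{LT}. We pass from linear to nonlinear instability by a bootstrap of the kind used in \cite{GS}.

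\begin{Theorem}\label{thm:drift}
Let $l\geq2$. There are data prepared to order $l$, and a constant $C>0$, such that for every fixed $K>0$ the time $KM^2$ is admissible and
\[
\lim_{M\to\infty}M^{l+1}\sup_{\T^n}\left|\p_1(\theta-\theta_*)(KM^2,\cdot)\right|=CK .
\]
\end{Theorem}

By Theorem \ref{thm:EFT}(3) the limit is the same for every full EFT solution with these data. Since $K$ is arbitrary, \eqref{mainest} cannot hold when $T/M^2\to\infty$. Together with Theorem \ref{thm:res}, this shows that $\min(M^2,M^l\log M)$ is the optimal timescale for \eqref{mainest}, for every $l\geq0$.

For $l\geq2$ we do not decide whether mere boundedness persists between the times $cM^2$ and $M^l\log M$. We also note that Lemma \ref{lem:pot} uses the equality of the periods of the torus.

\subsection*{Layout of the paper}
Theorem \ref{thm:EFT} is proved in \S\ref{sec:EFT}. In \S\ref{sec:osc} we add the oscillations of the heavy field to $\Phi_*$ and obtain approximate solutions with the prescribed data. In \S\ref{sec:IVP} we show that the true solution stays close to these, which proves Theorem \ref{thm:main}. The two counterexamples are given in \S\ref{sec:sharp}. Throughout \S\S\ref{sec:EFT}--\ref{sec:IVP} we assume $1\leq T\lesssim M^2$.

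\section{Construction of EFT solutions}\label{sec:EFT}

\subsection{Preliminaries}

\begin{Lemma}\label{lem:wave}
Let $h^{\mu\nu},b^\mu\in S(1)$ be real. Suppose that
\[
\Box v+M^{-2}\left(h^{\mu\nu}\p_\mu\p_\nu v+b^\mu\p_\mu v\right)\in S(\beta),\qquad \p v|_{t=0}=O_\infty(\gamma).
\]
Then $\p v\in S(\gamma+T\beta)$.
\end{Lemma}

\begin{proof}
We may take $h$ symmetric and, after dividing by the coefficient of $-\p_t^2$, assume $h^{00}=0$. Let $D^I$ denote spatial derivatives and put
\[
e_s^2=\sum_{|I|\leq s}\int_{\T^n}(D^Iv_t)^2+(\delta^{ik}+M^{-2}h^{ik})\,\p_iD^Iv\,\p_kD^Iv .
\]
For large $M$, $e_s$ is comparable to $\|\p v\|_{H^s}$. Every commutator, and every derivative of a coefficient, carries a factor $M^{-2}$. The usual energy identity therefore gives $\dot e_s\leq C_s(M^{-2}e_s+\beta)$. As $T\lesssim M^2$, Gr\"onwall's inequality and Sobolev embedding give $\p v=O_\infty(\gamma+T\beta)$. Higher time derivatives are bounded using the equation.
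\end{proof}

Let $\Phi=(\rho,\theta)$ be any pair with $\rho\in S(M^{-2})$ and $A:=\p\theta\in S(1)$. Write $\Box_\rho=\Box+2\,\p\rho\cdot\p$. For $w=(u,v)$ we have $E(\Phi+w)=E(\Phi)+\cL w+\cN(w)$, where
\begin{align}
\cL w&=\left(\Box_\rho u-M^2e^{2\rho}u-2A\cdot\p v,\ \ \Box_\rho v+2A\cdot\p u\right),\label{L}\\
\cN(w)&=\Big(\p u\cdot\p u-\p v\cdot\p v-\tfrac{M^2}{2}e^{2\rho}(e^{2u}-1-2u),\ \ 2\,\p u\cdot\p v\Big).\label{N}
\end{align}
Lemma \ref{lem:wave} applies to the operator
\begin{equation}\label{P}
\cP v=\Box_\rho v-4M^{-2}A\cdot\p(A\cdot\p v).
\end{equation}

\begin{Lemma}\label{lem:slow}
Let $f\in S(\alpha)$, $g\in S(\beta)$ and $V_0,V_1=O_\infty(\gamma)$ be real. Put $\kappa=\gamma+T\beta+T\alpha/M^2$. There is a real pair $(u,v)$ with $\cL(u,v)\equiv(f,g)$, $(v,v_t)|_{t=0}=(V_0,V_1)$ and
\[
\p v\in S(\kappa),\qquad u\in S\big((\alpha+\kappa)/M^2\big).
\]
\end{Lemma}

\begin{proof}
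Solve $\cP v=g+2M^{-2}A\cdot\p f$ with the given data, and set $u=-M^{-2}(f+2A\cdot\p v)$. The bounds follow from Lemma \ref{lem:wave}. Substitution gives $\cL(u,v)=(f+f',g)$, where
\[
f'=\Box_\rho u-M^2(e^{2\rho}-1)u\in S(\alpha'),\qquad\alpha'=(\alpha+\kappa)/M^2 .
\]
Repeat the construction with source $(-f',0)$ and zero data. The new value of $\kappa$ is $T\alpha'/M^2\lesssim\kappa/M^2$. Each repetition thus gains $M^{-2}$, and we sum asymptotically.
\end{proof}

\subsection{Proof of Theorem \ref{thm:EFT}}

(1) Divide \eqref{QL} by the coefficient of $-\p_t^2$. It then has the form in Lemma \ref{lem:wave}, with $b=0$, $h^{00}=0$ and $h$ a smooth function of $\p\theta$. On bounded sets this function and its derivatives are bounded uniformly for large $M$. The Moser commutator estimates give
\[
\dot e_s\leq M^{-2}\,C_s\big(\|\p\theta\|_{W^{1,\infty}(\T^n)}\big)\,e_s
\]
with $C_s$ an increasing function. For $s=\lfloor n/2\rfloor+2$ the argument of $C_s$ is controlled by $e_s$. Local existence and continuity then give a solution on $[0,cM^2]$ on which this $e_s$ at most doubles. The same inequality now bounds every $e_s$ on that interval, and the equation bounds the time derivatives. A solution of \eqref{QL} with $\p\theta\in S(1)$ is an EFT solution of order $3$.

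(2) Let $\theta^0$ be an EFT solution of order $3$ with the given data. Set $\Phi^0=(M^{-2}\cF_2[\theta^0],\theta^0)$, and form $\cL$ and $\cN$ at $\Phi^0$. We have $E(\Phi^0)\in S(M^{-2})\times S(M^{-4})$. Suppose that we have found $w=(u,v)$ with
\[
u\in S(M^{-4}),\qquad \p v\in S(M^{-2}),\qquad E(\Phi^0+w)\in S(\alpha)\times S(\alpha/M^2),
\]
where $\alpha\leq M^{-2}$. Initially $w=0$ and $\alpha=M^{-2}$. Lemma \ref{lem:slow} gives $w'$ with $\cL w'\equiv-E(\Phi^0+w)$, with zero data for $v'$, and with $u'\in S(\alpha/M^2)$, $\p v'\in S(\alpha)$. By \eqref{N},
\[
E(\Phi^0+w+w')\equiv\cN(w+w')-\cN(w)\in S(\alpha/M^2)\times S(\alpha/M^4).
\]
Iteration and asymptotic summation give $\Phi_*$ with $E(\Phi_*)\equiv0$, $\rho_*\in S(M^{-2})$, $\p\theta_*\in S(1)$ and the required data.

The relation $E_1(\Phi_*)\equiv0$ reads
\[
\rho_*\equiv M^{-2}\left(\cF_2[\theta_*]+\Box\rho_*+\p\rho_*\cdot\p\rho_*\right)-\tfrac12\left(e^{2\rho_*}-1-2\rho_*\right).
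\]
Changing $\rho_*$ on the right by an element of $S(\beta)$, with $\beta\leq M^{-2}$, changes the right side by an element of $S(\beta/M^2)$. Repeated substitution therefore gives \eqref{rhostar}. Then $E_2(\Phi_*)\equiv0$ shows that $\theta_*$ is a full EFT solution.

(3) Both $\tilde\theta$ and $\theta_*$ satisfy the EFT equation truncated at order $\max(m,2)$, with a remainder in $S(M^{-m-1})$. Their difference $d$ has zero data and obeys
\[
\Box d+M^{-2}\left(h^{\mu\nu}\p_\mu\p_\nu d+b^\mu\p_\mu d\right)-M^{-4}\mathcal D(\p d)\in S(M^{-m-1}).
\]
Here $\mathcal D$ is a linear differential operator, and $h$, $b$ and the coefficients of $\mathcal D$ lie in $S(1)$. By Lemma \ref{lem:wave}, $\p d\in S(\beta)$ implies $\p d\in S(\beta/M^2+TM^{-m-1})$. Starting from $\beta=1$, finitely many steps give the result. \qed

\section{Oscillations of the heavy field}\label{sec:osc}

From now on $T$ is admissible, and $\cL,\cN,\cP$ are formed at $\Phi_*$. Thus $A=\p\theta_*$, and $\Box_\rho$ is defined using $\rho_*$. Set
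\[
\sigma=A^0=-\p_t\theta_*,\qquad W=-M^2(e^{2\rho_*}-1)-4\sigma^2 .
\]

\subsection{The envelope equation}

The amplitude of an oscillation $e^{iMt}$ will satisfy a Schr\"odinger equation with potential $W$ and natural timescale $M$. We need to control it for the much longer time $M^2$. This is possible because $W$ is nearly static, up to a time derivative.

\begin{Lemma}\label{lem:pot}
There is a real $G\in S(1)$ such that $\overline W:=W-\p_tG$ satisfies $\p_t\overline W\in S(M^{-2})$.
\end{Lemma}

\begin{proof}
By \eqref{rhostar}, $W$ differs from $W_0=2|\nabla\theta_*|^2-6(\p_t\theta_*)^2$ by an element of $S(M^{-2})$. Also $r:=\Box\theta_*\in S(M^{-2})$. For $k\in(2\pi/L)\Z^n$ let $\hat\theta_k$, $\hat r_k$ be the Fourier coefficients of $\theta_*$, $r$. For $\varsigma=\pm1$ put $z_k^\varsigma=\frac12(\p_t\hat\theta_k+i\varsigma|k|\hat\theta_k)$. Then
\begin{equation}\label{zk}
\p_tz_k^\varsigma=i\varsigma|k|z_k^\varsigma-\tfrac12\hat r_k .
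\end{equation}
The functions $z^\varsigma_k$ and $M^2\hat r_k$, and each of their time derivatives, decay faster than any power of $|k|$, uniformly in $t$ and $M$. The Fourier coefficients of $\p_t\theta_*$ are $z_k^++z_k^-$, and those of $\nabla\theta_*$ are $(k/|k|)(z_k^+-z_k^-)$ for $k\neq0$. Hence
\[
W_0=\sum c_{kk'}^{\varsigma\varsigma'}\,z_k^\varsigma z_{k'}^{\varsigma'}\,e^{i(k+k')\cdot x}
\]
with bounded constant coefficients. Assign to each term the frequency $\Omega=\varsigma|k|+\varsigma'|k'|$. Since $|k|^2\in(2\pi/L)^2\Z$,
\[
\Omega\neq0\quad\Longrightarrow\quad|\Omega|\geq\frac{(2\pi/L)^2}{|k|+|k'|}.
\]
Let $G$ be the sum of the terms with $\Omega\neq0$, each divided by $i\Omega$. Then $G\in S(1)$. It is real, because complex conjugation permutes the terms of $W_0$ and reverses $\Omega$. By \eqref{zk}, $W_0-\p_tG$ is the sum of the terms with $\Omega=0$, up to an element of $S(M^{-2})$. Again by \eqref{zk}, the time derivative of that sum lies in $S(M^{-2})$.
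\end{proof}

\begin{Lemma}\label{lem:schr}
Let $B^k,c\in S(1)$, with $B^k$ real, and let $F\in S(\beta)$. The solution of
\[
a_t=\frac{1}{2iM}(\Delta+W)a+\frac1{M^2}\left(B^k\p_ka+ca\right)+F,\qquad a|_{t=0}=O_\infty(\gamma),
\]
belongs to $S(\gamma+T\beta)$.
\end{Lemma}

\begin{proof}
Write $a=e^{G/(2iM)}\tilde a$. Then $\tilde a$ satisfies an equation of the same form, with $W$ replaced by $\overline W$, with $B$ replaced by the real vector $B-\frac12\nabla G$, and with new $c\in S(1)$ and $F\in S(\beta)$. We keep the same letters for these.

Let $H=-\Delta-\overline W+C$, where $C\geq1+\sup|\overline W|$ is a constant. By elliptic regularity $\|H^p\tilde a\|_{L^2}$ is comparable to $\|\tilde a\|_{H^{2p}}$, uniformly in $t$ and $M$. As $H$ commutes with $\Delta+\overline W$, the function $y=H^p\tilde a$ obeys
\[
y_t=\frac{(\Delta+\overline W)y}{2iM}+\frac{B^k\p_ky+[H^p,B^k\p_k]\tilde a+H^p(c\tilde a)}{M^2}+(\p_tH^p)\tilde a+H^pF .
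\]
The first term does not change $\|y\|_{L^2}$. The term $B^k\p_ky$ is integrated by parts, using that $B$ is real. The commutator has order at most $2p$. By Lemma \ref{lem:pot}, so has $\p_tH^p$, with coefficients in $S(M^{-2})$. Therefore
\[
\frac{d}{dt}\|y\|_{L^2}\leq C_p\left(M^{-2}\|y\|_{L^2}+\beta\right).
\]
This bounds all spatial derivatives, and the equation then bounds the time derivatives. Existence for this linear equation is standard.
\end{proof}

The equation $\cL\big(e^{iMt}(a,b)\big)=e^{iMt}(f,g)$ is the system
\begin{align}
-2iM(a_t+a\,\p_t\rho_*)+\Box_\rho a-M^2(e^{2\rho_*}-1)a-2iM\sigma b-2A\cdot\p b&=f,\label{h1}\\
M^2b-2iM(b_t+b\,\p_t\rho_*)+\Box_\rho b+2iM\sigma a+2A\cdot\p a&=g.\label{h2}
\end{align}

\begin{Lemma}\label{lem:first}
Let $f,g\in S(\alpha)$ and $a_0=O_\infty(\gamma)$, and put $\kappa=\gamma+T\alpha/M$. There are $a\in S(\kappa)$ and $b\in S(\kappa/M)$, with $a|_{t=0}=a_0$, which solve \eqref{h1}, \eqref{h2} up to negligible errors. If $f=g=0$ then also $a_t\in S(\gamma/M)$.
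\end{Lemma}

\begin{proof}
Note that $\alpha\leq M\kappa$. Let $a\in S(\kappa)$ be arbitrary. The term $M^2b$ in \eqref{h2} exceeds the other terms in $b$ by a factor $M$. So an asymptotically summed Neumann series solves \eqref{h2} up to a negligible error, and gives
\[
b=-\frac{2i\sigma a}{M}+\frac{4(\sigma a)_t-2A\cdot\p a}{M^2}+S\!\left(\frac{\kappa}{M^3}+\frac{\alpha}{M^2}\right).
\]
With this $b$, the left side of \eqref{h1} is
\begin{equation}\label{h3}
-2iMa_t-a_{tt}+(\Delta+W)a+\frac{2i}{M}\left(4\sigma A^k\p_ka+c_1a\right)+S(\alpha'),
\end{equation}
where $c_1=-2\sigma\sigma_t+2A^k\p_k\sigma-M^2\p_t\rho_*\in S(1)$ and $\alpha'=\kappa/M^2+\alpha/M$. We now choose $a$ to solve
\[
a_t=\frac{(\Delta+W)a-f}{2iM}+\frac{1}{M^2}\left(4\sigma A^k\p_ka+\big(c_1+\tfrac14W_t\big)a\right),\qquad a|_{t=0}=a_0 .
\]
By Lemma \ref{lem:schr}, $a\in S(\kappa)$. The equation gives $a_t\in S((\kappa+\alpha)/M)$. Differentiating it gives $a_{tt}=W_ta/(2iM)+S(\alpha')$. Hence \eqref{h3} equals $f+f'$ with $f'\in S(\alpha')$.

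Repeat with source $(-f',0)$ and zero data. The new value of $\kappa$ is $T\alpha'/M\lesssim\kappa/M$, so we may sum asymptotically. If $f=g=0$, the first iterate has $a_t\in S(\gamma/M)$ and the sum of the later ones lies in $S(\gamma/M)$.
\end{proof}

We record a direct consequence of \eqref{h2}. If it holds with $g\equiv0$, and if $a\in S(\kappa)$ and $b\in S(\kappa/M)$, then
\begin{equation}\label{ba}
b+2i\sigma a/M\in S(\kappa/M^2).
\end{equation}

\subsection{The linearised equations}

A \emph{modulated sum} is an expression $w=\sum_{|j|\leq J}e^{ijMt}w_j$, with $J$ independent of $M$ and $w_{-j}=\overline{w_j}$. We operate on such sums harmonic by harmonic. For weights with $\gamma\lesssim\eta\lesssim M\gamma$, let $Z(\gamma,\eta)$ consist of the modulated sums whose coefficients $w_j=(u_j,v_j)$ satisfy
\begin{gather*}
u_{\pm1}\in S(\gamma/M),\qquad v_{\pm1}\in S(\gamma/M^2),\\
u_0\in S(\eta/M^2),\qquad\p v_0\in S(\eta/M),\qquad u_j,v_j\in S(\eta/M^2)\quad(|j|\geq2).
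\end{gather*}
The \emph{data} of $w$ are $(U_0,U_1,V_0,V_1)=(u,u_t,v,v_t)|_{t=0}$.

\begin{Lemma}\label{lem:data}
Let $\gamma\lesssim\eta\lesssim M\gamma$. Given real data with $MU_0,U_1=O_\infty(\gamma)$ and $V_0,V_1=O_\infty(\eta/M)$, there is $w\in Z(\gamma,\eta)$ with $\cL w\equiv0$ which has these data up to negligible errors. It contains only the harmonics $0,\pm1$, and $u_0\in S(\eta/M^3)$.
\end{Lemma}

\begin{proof}
Obtain $(u_1,v_1)$ from Lemma \ref{lem:first}, with $f=g=0$ and $a_0=\frac12(U_0-iU_1/M)$. The harmonics $\pm1$ then reproduce $U_0$ exactly and $U_1$ up to $O_\infty(\gamma/M^2)$. They contribute $O_\infty(\gamma/M)$ to the data of $v$. Use Lemma \ref{lem:slow}, with $f=g=0$, to choose $(u_0,v_0)$ so that $v$ has exactly the required data. Then $\p v_0\in S(\eta/M)$ and $u_0\in S(\eta/M^3)$.

The remaining error in $(MU_0,U_1)$ is $O_\infty(\gamma/M)$. Repeat with both weights equal to $\gamma/M$, and so on, and sum asymptotically.
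\end{proof}

\begin{Lemma}\label{lem:source}
Let $(f,g)$ be a modulated sum with $f_j,g_j\in S(\alpha)$ for all $j$. Suppose also that $f_{\pm1},g_{\pm1}\in S(\alpha_1)$ and $g_0\in S(\alpha_0)$. Then $\cL w\equiv(f,g)$ has a solution $w\in Z(\gamma,\eta)$ with negligible data, where
\[
\eta=\alpha+T\alpha/M+T\alpha_1+MT\alpha_0,\qquad\gamma=T\alpha_1+\eta/M .
\]
\end{Lemma}

\begin{proof}
On the harmonic $j$, the operator $\cL$ acts as $M^2\operatorname{diag}(j^2-1,j^2)$ plus an operator which maps $S(\beta)$ to $S(M\beta)$. For $|j|\geq2$ a Neumann series therefore gives $u_j,v_j\in S(\alpha/M^2)$. For $j=\pm1$ use Lemma \ref{lem:first}, and for $j=0$ use Lemma \ref{lem:slow}, with zero data in each case. The resulting sum lies in $Z(\gamma,\eta)$. Its data satisfy the hypotheses of Lemma \ref{lem:data}, and we subtract the solution given by that lemma.
\end{proof}

\subsection{Approximate solutions}

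Assume the hypotheses of Theorem \ref{thm:main}, and put
\[
\delta=M^{-l},\qquad\Lambda=1+\delta T\lesssim\log M .
\]
The expansion \eqref{rhostar} and the EFT equation for $\theta_*$ hold with all time derivatives. Hence $\rho_*$ and $\p_t\rho_*$ have the expansions $\sum P_{2k}M^{-2k}$ and $\sum\tilde P_{2k}M^{-2k}$ at $t=0$. So the data of $\Phi-\Phi_*$ satisfy $MU_0,U_1=O_\infty(\delta)$ and $V_0=V_1=0$. Let $w^1\in Z(\delta,\delta)$ be the solution given by Lemma \ref{lem:data} for these data.

\begin{Proposition}\label{prop:app}
For every $N$ there is $w\in Z(\delta,\delta)$ such that $\Phi_*+w$ has the prescribed data up to negligible errors, and
\[
\p_t^jE(\Phi_*+w)=O_\infty(M^{j-N})\qquad\text{for all }j\geq0 .
\]
Moreover $w-w^1\in Z\big(\delta\Lambda^2/M,\ \delta^2+\delta\Lambda^2/M\big)$.
\end{Proposition}

\begin{proof}
In \eqref{N}, replace $e^{2u}$ by its Taylor polynomial of degree $N+2$, and call the result $\tilde\cN$. It maps modulated sums to modulated sums. For $w\in Z(\delta,\delta)$ we have $\p_t^j(\cN-\tilde\cN)(w)=O_\infty(M^{j-N})$.

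\emph{Step 1: a difference estimate.} Let $w\in Z(\delta,\delta)$ and $w'\in Z(\gamma,\eta)$ with $\eta\lesssim\delta$. We claim that $(f,g)=\tilde\cN(w+w')-\tilde\cN(w)$ satisfies the hypotheses of Lemma \ref{lem:source} with
\begin{equation}\label{alphas}
\alpha=\delta\gamma,\qquad\alpha_1=\delta\eta/M,\qquad\alpha_0=\delta\gamma/M .
\end{equation}
Up to a coefficient in $S(1)$, each quadratic term is a product of a factor from $w$ or $w+w'$ and a factor from $w'$. The harmonics of these factors have the following sizes.
\[
\begin{array}{c|cc|cc}
 & Mu,\ \p u&\p v&Mu',\ \p u'&\p v'\\ \hline
|j|=1&\delta&\delta/M&\gamma&\gamma/M\\
|j|\neq1&\delta/M&\delta/M&\eta/M&\eta/M
\end{array}
\]
Recall that $\gamma\lesssim\eta\lesssim M\gamma$. Every product lies in $S(\delta\gamma)$. A contribution to the harmonics $\pm1$ has at least one factor with $|j|\neq1$, so it lies in $S(\delta\eta/M)$. A contribution to $g_0$ pairs a $u$-factor with a $v$-factor of opposite index, so it lies in $S(\delta\gamma/M)$. Terms of degree three or more occur only in $f$, and lie in $S(\delta^2\gamma/M)$. This proves \eqref{alphas}. The corresponding solution in Lemma \ref{lem:source} belongs to
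\begin{equation}\label{step}
Z(\Lambda\eta/M,\ \Lambda\gamma).
\end{equation}

\emph{Step 2: a cancellation.} For $\tilde\cN(w^1)$, Step 1 gives $\alpha=\delta^2$ and $\alpha_1=\delta^2/M$. The value of $\alpha_0$ can be improved. In terms of the coefficients of $w^1$, the zero harmonic of $2\,\p u\cdot\p v$ is
\[
-4M^2\operatorname{Re}(u_1\overline{v_1})+S(\delta^2/M^2).
\]
By \eqref{ba}, $u_1\overline{v_1}=2i\sigma|u_1|^2/M+S(\delta^2/M^4)$, and the first term is imaginary. So we may take $\alpha_0=\delta^2/M^2$.

\emph{Step 3: iteration.} Put $s^0=0$ and $s^k=w^1+\dots+w^k$. Use Lemma \ref{lem:source} to solve
\[
\cL w^{k+1}\equiv-\tilde\cN(s^k)+\tilde\cN(s^{k-1})
\]
with negligible data. By Step 2 and \eqref{step}, $w^k\in Z(\gamma_k,\eta_k)$, where
\[
(\gamma_2,\eta_2)=\left(\delta\Lambda/M,\ \delta^2+\delta\Lambda/M\right),\qquad(\gamma_{k+1},\eta_{k+1})=(\Lambda\eta_k/M,\ \Lambda\gamma_k).
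\]
The recursion preserves $\gamma_k\lesssim\eta_k\lesssim M\gamma_k$. Two steps multiply both weights by $\Lambda^2/M\lesssim M^{-1/2}$. Thus $\eta_k\lesssim\delta$ and $s^k\in Z(\delta,\delta)$ at every stage, as Step 1 requires, and $s^k-w^1$ has the stated size. Finally,
\[
\cL s^k+\tilde\cN(s^k)\equiv\tilde\cN(s^k)-\tilde\cN(s^{k-1})
\]
has coefficients in $S(\delta\gamma_k)$. Take $w=s^k$ with $k$ large.
\end{proof}

\section{The initial value problem}\label{sec:IVP}

\subsection{An energy estimate}

The preceding lemmas lose derivatives, so they cannot control the true solution. For that we need an estimate which holds at all frequencies. For real $w=(u,v)$ let
\[
\|w\|_e^2=\int_{\T^n}u_t^2+|\nabla u|^2+M^2u^2+v_t^2+|\nabla v|^2 .
\]

\begin{Lemma}\label{lem:energy}
There is $C_0$, independent of $M$, such that for large $M$, all $w$ and all $0\leq t\leq T$,
\[
\|w(t)\|_e\leq C_0\Big(\|w(0)\|_e+\int_0^t\|\cL w\|_{L^2}\Big).
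\]
\end{Lemma}

\begin{proof}
Define $f,g$ by
\begin{equation}\label{fg}
\Box u-M^2e^{2\rho_*}u-2A\cdot\p v=f,\qquad\Box v+2A\cdot\p u=g .
\end{equation}
Then $\|(f,g)\|_{L^2}\leq\|\cL w\|_{L^2}+CM^{-2}\|w\|_e$. Let $\mathrm{Err}$ stand for any quantity bounded by $C(M^{-2}\|w\|_e^2+\|w\|_e\|\cL w\|_{L^2})$.

Multiply the equations by $-u_t$ and $-v_t$, add, and integrate. The terms in $A^0$ cancel. For the remaining coupling terms we integrate by parts:
\[
\int A^k(u_t\p_kv-v_t\p_ku)=\frac{d}{dt}\int uA^k\p_kv+\int u\,X\cdot\p v,\qquad X^0=\p_kA^k,\quad X^k=-\p_tA^k .
\]
Since $\p_t\rho_*=O(M^{-2})$, the quantity
\[
\cE_0=\frac12\int\left(u_t^2+|\nabla u|^2+M^2e^{2\rho_*}u^2+v_t^2+|\nabla v|^2\right)+2\int uA^k\p_kv
\]
satisfies
\begin{equation}\label{E0}
\dot\cE_0=-2\int u\,X\cdot\p v+\mathrm{Err}.
\end{equation}
The integral on the right is only $O(M^{-1}\|w\|_e^2)$. To remove it, consider
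\[
\Theta_{\mu\nu}=\p_\mu u\,\p_\nu v+\p_\nu u\,\p_\mu v-g_{\mu\nu}\,\p u\cdot\p v,
\]
where $g_{\mu\nu}$ is the metric. This tensor obeys
\[
\p^\mu(\Theta_{\mu\nu}X^\nu)=\Box u\,X\cdot\p v+\Box v\,X\cdot\p u+\Theta_{\mu\nu}\p^\mu X^\nu .
\]
Integrate over $\T^n$, substitute \eqref{fg}, and use $M^2(e^{2\rho_*}-1)=O(1)$. After division by $M^2$ we get
\[
-\frac1{M^2}\frac{d}{dt}\int\Theta_{0\nu}X^\nu=\int u\,X\cdot\p v+\mathrm{Err}.
\]
By \eqref{E0}, the corrected energy $\cE=\cE_0-2M^{-2}\int\Theta_{0\nu}X^\nu$ satisfies $\dot\cE=\mathrm{Err}$. Also $\cE=(\frac12+O(M^{-1}))\|w\|_e^2$. The result follows from Gr\"onwall's inequality, because $T\lesssim M^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $s\geq n+1$. Let $w=(u,v)$ be given by Proposition \ref{prop:app}, with $N$ to be chosen. Standard theory for semilinear wave equations gives a unique smooth local solution $\Phi$, which continues while $(\rho,\p\rho,\p\theta)$ is bounded in $H^s$. Write $\Phi=\Phi_*+w+z$ with $z=(z_1,z_2)$. Then $z$ has negligible data and
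\begin{equation}\label{zeq}
\cL z=-E(\Phi_*+w)-\cN'(w)z-\cN_2(z).
\end{equation}
Here $\cN'(w)$ is the derivative of $\cN$ at $w$, and $\cN_2$ is given by \eqref{N} with $e^{2\rho}$ replaced by $e^{2\rho_*+2u}$.

The expression $\cN'(w)z$ is linear in $(\p z_1,\p z_2,Mz_1)$. Up to sign its coefficients are $2\p u$, $2\p v$ and $Me^{2\rho_*}(e^{2u}-1)$, all of which are $O_\infty(\delta)$. By the last statement of Proposition \ref{prop:app}, replacing $w$ by $w^1$ changes them by $o(\delta)$. Hence for large $M$
\[
\|\cN'(w)z\|_{L^2}\leq C_1\delta\|z\|_e,\qquad\text{with $C_1$ independent of $N$.}
\]

Let $Y=\sum_{|I|\leq s}M^{-3|I|}\|D^Iz\|_e$, and work on an interval on which $Y\leq M^{-6s-3}$. Constants denoted by $C$ may depend on $s$ and $N$. Since $H^s$ is an algebra,
\[
\|\cN_2(z)\|_{H^s}\leq CM^{6s}Y^2\leq CM^{-3}Y.
\]
Apart from terms with constant coefficients, $(\cL+\cN'(w))z$ is a combination of $\p z_1,\p z_2,Mz_1$ with coefficients $O_\infty(1)$. A commutator with $D^I$ involves fewer than $|I|$ derivatives of these quantities, so
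\[
M^{-3|I|}\,\|[D^I,\cL+\cN'(w)]z\|_{L^2}\leq CM^{-3}Y .
\]
Apply Lemma \ref{lem:energy} to each $D^Iz$ and sum:
\[
Y(t)\leq CM^{2-N}+\int_0^t\left(C_0C_1\delta+CM^{-3}\right)Y .
\]
Since $\delta T\lesssim\log M$, we have $e^{C_0C_1\delta T}\leq M^{K_0}$ with $K_0$ independent of $s$ and $N$. Thus $Y\leq CM^{K_0+2-N}$. If $N>K_0+6s+5$, this improves the assumed bound for large $M$. By continuity the solution exists on $\cM_T$, and the bound holds there.

Equation \eqref{zeq} expresses higher time derivatives of $z$ through spatial derivatives of $z$ and $z_t$, at the cost of powers of $M$ which do not depend on $N$. The function $z_2$ itself is recovered by integrating in time. So, by taking $s$ and then $N$ large, we can make $z$ and any given number of its derivatives smaller than any given power of $M^{-1}$.

Every $w\in Z(\delta,\delta)$ satisfies $\p_t^ju,\ \p_t^j\p v=O_\infty(\delta M^{j-1})$. This proves \eqref{mainest}, and \eqref{mainest2} follows from Theorem \ref{thm:EFT}(3). \qed

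\section{Sharpness of the timescale}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:res}}

Put $s=Mt$, $y=Mx^1$ and $\varepsilon=M^{-l-1}$. For $M\in(4\pi/L)\mathbb N$, a function of $y$ with period $4\pi$ is a function on $\T^n$. For such functions \eqref{phi} reads
\[
\phi_{ss}-\phi_{yy}+\tfrac12\phi(|\phi|^2-1)=0 .
\]
Let $R(s)$ be the real homogeneous solution with $R(0)=1+\varepsilon$ and $R'(0)=0$. It is a small oscillation of an anharmonic oscillator of unit frequency, so its period is $\tau=2\pi+O(\varepsilon^2)$. The $\tau$-periodic function $h=\frac12(R^2-1)$ equals $\varepsilon\cos s+O(\varepsilon^2)$ on $[0,\tau]$. Writing $\phi=R+\xi+i\chi$, we find
\begin{equation}\label{pert}
\xi_{ss}-\xi_{yy}+(1+3h)\xi=F_1,\qquad\chi_{ss}-\chi_{yy}+h\chi=F_2,
\end{equation}
where
\[
F_1=-\tfrac12\left(3R\xi^2+\xi^3+(R+\xi)\chi^2\right),\qquad F_2=-\tfrac12\chi\left(2R\xi+\xi^2+\chi^2\right).
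\]
We take $\xi$ even and $\chi$ odd in $y$. The evolution preserves this, and it gives $\|\chi\|_{L^2}\leq2\|\chi_y\|_{L^2}$.

\emph{A growing mode.} The function $q(s)\sin(y/2)$ solves the linear equation for $\chi$ if $q''+(\frac14+h)q=0$. Variation of constants, with $q=a\cos(s/2)+b\sin(s/2)$, gives $a'=2hq\sin(s/2)$ and $b'=-2hq\cos(s/2)$. Integrating over one period, we see that the monodromy matrix acting on $(q,2q')$ is
\[
-\begin{pmatrix}1&-\pi\varepsilon\\-\pi\varepsilon&1\end{pmatrix}+O(\varepsilon^2).
\]
It has a real eigenvalue $-(1+\pi\varepsilon+O(\varepsilon^2))$, with eigenvector $(1,-1)+O(\varepsilon)$. Hence there is a real solution with
\[
q(0)=1,\qquad q(s+\tau)=-e^{\mu\tau}q(s),\qquad|q|+|q'|\leq Ce^{\mu s},\qquad\mu=\frac\varepsilon2+O(\varepsilon^2).
\]
Here and below the constants are independent of $\varepsilon$.

\emph{An upper bound for linear growth.} Let $\|(\xi,\chi)\|^2=\int_0^{4\pi}\xi_s^2+\xi_y^2+\xi^2+\chi_s^2+\chi_y^2$. For solutions of \eqref{pert} with the stated parity and any source $F$,
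\[
\frac{d}{ds}\|(\xi,\chi)\|\leq\tfrac32|h|\,\|(\xi,\chi)\|+\|F\|_{L^2}.
\]
The mean of $\frac32|h|$ is $\mu'=3\varepsilon/\pi+O(\varepsilon^2)$. So the linear evolution from $s'$ to $s\geq s'$ has norm at most $2e^{\mu'(s-s')}$ for small $\varepsilon$. Because $3<\pi$, we have $2\mu-\mu'\geq\varepsilon/25$ for small $\varepsilon$.

\emph{The nonlinear solution.} Let $s_*$ be the largest multiple of $\tau$ with $s_*\leq MT$, and put $t_M=s_*/M$. Set $\eta=\kappa\varepsilon e^{-\mu s_*}$, where $\kappa\in(0,1]$ is a constant to be chosen. Give $(\xi,\chi)$ the same data as the linear solution $(0,\eta q(s)\sin(y/2))$.

We have $\mu s_*=(\frac12+o(1))TM^{-l}$, so $\mu s_*/\log M\to\infty$ and $\eta$ is smaller than every power of $M^{-1}$. Therefore $\theta_0$, $\theta_1$, $\rho_1$ and $\rho_0-\log(1+\varepsilon)$ are negligible. In particular the data are prepared to order $l$.

Let $d$ be the difference between $(\xi,\chi)$ and the linear solution. Suppose that $s\leq s_*$ and that $\|d(s')\|\leq\eta e^{\mu s'}$ for $s'\leq s$. The embedding $H^1\subset L^\infty$ gives $\|F(s')\|_{L^2}\leq C\eta^2e^{2\mu s'}$. By Duhamel's formula,
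\[
\|d(s)\|\leq C\int_0^se^{\mu'(s-s')}\eta^2e^{2\mu s'}ds'\leq\frac{C_2}{\varepsilon}\,\eta^2e^{2\mu s}\leq C_2\kappa\,\eta e^{\mu s}.
\]
Fix $\kappa$ with $C_2\kappa\leq\frac12$. By continuity the solution exists on $[0,s_*]$ and satisfies $\|d\|\leq\frac12\eta e^{\mu s}$. Also $\phi=1+O(\varepsilon)$ there, so $\rho$ and $\theta$ are smooth.

At $s_*$ we have $\eta|q|=\kappa\varepsilon$, and hence $\|\chi_y\|_{L^2}\geq(\sqrt{\pi/2}-\frac12)\kappa\varepsilon$. Moreover
\[
\theta_y=\operatorname{Im}(\phi_y/\phi)=\chi_y+O(\varepsilon)(|\xi_y|+|\chi_y|),
\]
so $\|\theta_y\|_{L^2}\geq\kappa\varepsilon/2$ for large $M$. In the original coordinates this gives $\|\p_1\theta(t_M)\|_{L^2(\T^n)}\geq c_0M\varepsilon=c_0M^{-l}$. The function $\p_1\theta$ has mean zero and period $4\pi/M$. Each further derivative therefore multiplies its norm by at least $M/2$. \qed

\subsection{Proof of Theorem \ref{thm:drift}}

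Let $k_0=2\pi/L$ and $F(x)=\sin k_0x$. For a parameter $\omega>k_0$ define
\[
\theta^\omega=\omega t+F(x^1-ct),\qquad c=c(\omega)=\left(1+4\omega^2/M^2\right)^{-1/2}.
\]
A direct calculation gives
\[
Q[\theta^\omega]=F''\left[(1-c^2)-\frac4{M^2}\left(c\omega+(1-c^2)F'\right)^2\right].
\]
Since $1-c^2=4c^2\omega^2/M^2$, this lies in $S(M^{-4})$. So $T=KM^2$ is admissible for the data of $\theta^\omega$, for every $K$. We have $c'(\omega)=-4\omega c^3/M^2$, so $tc'\in S(1)$ on $\cM_T$, and $\p_\omega Q[\theta^\omega]\in S(M^{-4})$ there. Let
\[
\zeta=\p_\omega\theta^\omega=t-tc'F'(x^1-ct).
\]
Then $\p\zeta\in S(1)$ and $Q'[\theta^\omega]\zeta\in S(M^{-4})$, where $Q'$ is the linearisation of $Q$. The data of $\zeta$ are $(0,1+O_\infty(M^{-2}))$.

By \eqref{rhostar}, $2\p^\nu\rho_*=-4M^{-2}A\cdot\p A^\nu+S(M^{-4})$. Comparing with \eqref{P}, we see that the coefficients of $\cP$ and $Q'[\theta_*]$ differ by elements of $S(M^{-4})$. The same is true of $Q'[\theta_*]$ and $Q'[\theta^\omega]$, because $\p(\theta_*-\theta^\omega)\in S(M^{-2})$ by Theorem \ref{thm:EFT}(3). Therefore
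\begin{equation}\label{Pzeta}
\cP\zeta\in S(M^{-4}).
\end{equation}

Now fix $\omega$ and let $(\theta_0,\theta_1)$ be the data of $\theta^\omega$. Note that $\theta_1\geq\omega-k_0>0$. With $\varepsilon=M^{-l-1}$, set
\[
\rho_0=\sum_{0<2k<l+2}\frac{P_{2k}}{M^{2k}}+\frac{\varepsilon}{2\theta_1},\qquad\rho_1=\sum_{0<2k<l+1}\frac{\tilde P_{2k}}{M^{2k}} .
\]
These data are prepared to order $l$ and do not depend on $K$. They give $U_0=\varepsilon/(2\theta_1)+O_\infty(\varepsilon/M)$ and $U_1=O_\infty(\varepsilon)$.

Let $(u_j,v_j)$ be the coefficients of $w^1$. The construction in Lemma \ref{lem:data} gives $u_1|_{t=0}=\varepsilon/(4\theta_1)+O_\infty(\varepsilon/M)$. By \eqref{ba}, $v_1=2i(\p_t\theta_*)u_1/M+S(\varepsilon/M^2)$. The sum $v_0+2\operatorname{Re}(e^{iMt}v_1)$ has negligible data, so
\[
v_0|_{t=0}=O_\infty(\varepsilon/M),\qquad\p_tv_0|_{t=0}=\varepsilon+O_\infty(\varepsilon/M).
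\]
We also know that $\cL(u_0,v_0)\equiv0$ and $u_0\in S(\varepsilon/M^2)$. The first component of this equation gives $u_0=-2M^{-2}A\cdot\p v_0+S(\varepsilon/M^4)$. The second then gives $\cP v_0\in S(\varepsilon/M^4)$. By \eqref{Pzeta} and Lemma \ref{lem:wave},
\[
\p(v_0-\varepsilon\zeta)\in S(\varepsilon/M).
\]

The harmonics $\pm1$ of $w^1$ contribute $O(\varepsilon/M)$ to $\p_1(\theta-\theta_*)$. Since $\delta\to0$, Proposition \ref{prop:app} shows that $w-w^1$ contributes $o(\varepsilon)$. So does the remainder $z$ of \S\ref{sec:IVP}, for large $N$. At $t=KM^2$ we conclude that
\[
\p_1(\theta-\theta_*)=\varepsilon\,\p_1\zeta+o(\varepsilon)=4\omega K\varepsilon\,F''(x^1-ct)+o(\varepsilon)
\]
uniformly on $\T^n$. This proves the theorem with $C=4\omega k_0^2$. \qed

\end{document}
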